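\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ok}{\overline{k}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nd}{\medskip\noindent}

\begin{document}
\title{Tate Conjecture and Abel-Jacobi Maps of Closed Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
M.~Saito reduced the Tate conjecture to a condition on the $l$-adic
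Abel-Jacobi map of the generic fiber of a Lefschetz pencil, together
with the Tate conjecture in lower codimension. We show that in
codimension $p\ge 2$ the algebraicity of a primitive Tate class is
decided by one hypersurface section defined over the ground field,
with no inductive hypothesis. Over a number field almost every section
$D$ will do, if one uses cycles whose components have degree at most
$(\log H(D))^{\delta}$ with $\delta<1/p$. Over an unramified $l$-adic
field, in the case of good reduction, no bound on the degree is needed.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Fix a prime $l$. Let $X\subset\bP^N$ be a smooth, geometrically
connected projective variety over a field $k$ of characteristic zero,
and put $G_k=\Gal(\ok/k)$. An element of $H^{2p}(X_{\ok},\bQ_l(p))$ is
a {\it Tate class} if it is fixed by $G_k$, and is {\it algebraic} if
it lies in the image of
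$$
cl:\CH^p(X)\otimes\bQ_l\to H^{2p}(X_{\ok},\bQ_l(p)).
\leqno(0.1)
$$
For $k$ finitely generated over $\bQ$, the Tate conjecture
$\TC(X/k,p)$ says that the two notions agree.

Suppose $\dim X=2p$. Let $S=\bP^M$ be the linear system $|\cO_X(m)|$,
and $U\subset S$ the open set of smooth members $X_s$. For $s\in U(k)$
put
$$
\aligned
P&=\Ker\bigl(H^{2p}(X_{\ok},\bQ_l(p))\to H^{2p}(X_{s,\ok},\bQ_l(p))\bigr),\\
V_s&=\Coker\bigl(H^{2p-1}(X_{\ok},\bQ_l(p))\to
H^{2p-1}(X_{s,\ok},\bQ_l(p))\bigr).
\endaligned
$$
Thus $P$ is the primitive cohomology, and does not depend on $s$. The
relative cohomology $E_s=H^{2p}(X_{\ok},X_{s,\ok};\bQ_l(p))$ is an
extension
$$
0\to V_s\to E_s\to P\to 0,
\leqno(0.2)
$$
with connecting morphism $e_s:P^{G_k}\to H^1(G_k,V_s)$. The same group
receives the Abel-Jacobi map
$$
\AJ:\CH^p_{\rm hom}(X_s)\otimes\bQ_l\to H^1(G_k,V_s).
\leqno(0.3)
$$
If a cycle $\Gamma$ on $X$ has primitive class, then, with a suitable
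sign convention,
$$
e_s(cl(\Gamma))=\AJ(\Gamma|_{X_s}),
\leqno(0.4)
$$
see [22], Introduction. M.~Saito conjectured that $e_s(c)$ lies in the
image of (0.3) for every $c\in P^{G_k}$ when $k$ is finitely generated.
His main theorem ([22], 0.7) says that, for $m$ large, $\TC(X/k,p)$
follows from two conditions on a Lefschetz pencil in $S$:

\medskip\noindent
(i) the Tate conjecture in codimension $p-1$ for a smooth closed fiber;

\noindent
(ii) the above conjecture for the generic fiber, over the field $k(t)$.

\medskip
Condition (ii) is never a statement over a number field, and the
induction required for (i) leads to fields of still larger
transcendence degree. Arithmetic conjectures such as those of Bloch and
Kato [5], on the other hand, concern the closed fibers. The passage
from closed fibers to the generic one is discussed in [22] only for
$p=1$, where it is formulated as a conjecture ([22], 0.9; see also
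[21]). We study this passage in higher codimension.

From now on $p\ge 2$, and $m$ is sufficiently large in the sense of
(1.2). For $d\ge 1$ let
$$
A_d(s)\subset\varinjlim_{k'}H^1(G_{k'},V_s)\qquad([k':k]<\infty)
$$
be the $\bQ_l$-span of the classes $\AJ(\zeta)$, where $\zeta$ is a
homologically trivial cycle on $X_{s,\ok}$ whose irreducible components
have degree $\le d$. The number of components, their multiplicities and
their fields of definition are unrestricted. Put
$A(s)=\bigcup_dA_d(s)$. Taking traces, we see that $e_s(c)$ is in the
image of (0.3) if and only if $e_s(c)\in A(s)$. Our main result is the
following (see (2.2)).

\nd
{\bf 0.5.~Theorem.} {\it Let $k$ be finitely generated over $\bQ$.
There are a thin set $\Sigma\subset U(k)$, constants $C,d_0$, and
hypersurfaces $\Delta_d\subset S_{\ok}$ with
$$
\deg\Delta_d\le\exp(Cd^{\,p}\log 2d),
$$
having the following property. If $d\ge d_0$ is an integer and
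$s\in U(k)$ lies outside $\Sigma\cup\Delta_d$, then a class
$c\in P^{G_k}$ is algebraic if and only if $e_s(c)\in A_d(s)$.}

\medskip
So a single fiber over $k$ takes the place of the generic fiber, and
condition (i) is not needed for primitive classes. Over a number field
the estimate for $\Delta_d$ lets the degree grow with the fiber. Write
$H$ for the multiplicative height relative to $k$; the number of
$s\in U(k)$ with $H(s)\le B$ has order $B^{M+1}$. We get (see (2.3)):

\nd
{\bf 0.6.~Corollary.} {\it Let $k$ be a number field,
$0<\delta<1/p$, and $d(s)=(\log H(s))^{\delta}$. For all $s\in U(k)$
with $H(s)\le B$, apart from $O(B^{M+1/2}\log B)$ exceptions, the
algebraic classes in $P^{G_k}$ are exactly those with
$e_s(c)\in A_{d(s)}(s)$. In particular, $c$ is algebraic if and only if
this inclusion holds on a set of $s$ of positive upper density.}

\medskip
The restriction to primitive classes of middle degree with $p\ge 2$
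costs nothing. The Tate conjecture in all codimensions for a variety
$X$ of any dimension is equivalent to the algebraicity of certain such
classes on the varieties $X\times\bP^r\times\bP^1\times\bP^1$, see
(2.4). Hence (0.6) expresses the whole Tate conjecture over a number
field in terms of Abel-Jacobi maps over number fields.

A given pencil may be contained in $\Delta_d$. A different argument
covers every Lefschetz pencil (see (2.5)):

\nd
{\bf 0.7.~Theorem.} {\it Let $k$ be finitely generated over $\bQ$,
$\Lambda\subset S$ a Lefschetz pencil over $k$, and $d\ge1$. For all
but finitely many $s\in(\Lambda\cap U)(k)$, every $c\in P^{G_k}$ with
$e_s(c)\in A_d(s)$ satisfies the condition in {\rm (ii)}. Therefore
Saito's theorem remains true with {\rm (ii)} replaced by the following:
for each $c\in P^{G_k}$ there is a $d$ such that $e_s(c)\in A_d(s)$ for
infinitely many $s\in(\Lambda\cap U)(k)$.}

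\medskip
One would like to drop the bound on the degree. We can do so over an
$l$-adic field (see (3.3)):

\nd
{\bf 0.8.~Theorem.} {\it Let $l$ be odd and $k$ a finite unramified
extension of $\bQ_l$. Assume that the closure of $X$ in
$\bP^N_{\cO_k}$ is smooth, and let $U^{\circ}\subset U(k)$ be the set
of $s$ for which the reduction of $X_s$ is smooth. For all
$s\in U^{\circ}$ outside a set of measure zero, a class $c\in P^{G_k}$
is algebraic if and only if $e_s(c)$ lies in the image of {\rm (0.3)}.}

\medskip
The open set $U^{\circ}$ is nonempty for $m$ large, by [20]. For
divisors, the local form of Saito's conjecture is supplied by the
theory of Bloch and Kato, and the difficulty is global ([22], 3.5).
For $p\ge2$, by (0.8), the local form at one good place above $l$ is
already equivalent to the algebraicity of a global Tate class, see
(3.4).

Over a finitely generated field which is not a number field we can also
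allow arbitrary degrees, with a weaker conclusion (see (3.5)):

\nd
{\bf 0.9.~Theorem.} {\it Let $k$ be finitely generated and
transcendental over $\bQ$. There is a Zariski-dense set of $s\in U(k)$
with the following property. If $c\in P^{G_k}$ and $e_s(c)$ lies in the
image of {\rm (0.3)}, then, for every embedding $\ok\to\bC$, the class
$c$ is a $\bQ_l$-linear combination of Hodge classes on $X_{\bC}$.}

\medskip
We have not been able to remove the degree bound from (0.6). The
obstacle is explained in (3.6).

The geometric input is Nori's connectivity theorem [19]. Its
consequence (1.5) is an $l$-adic counterpart of the theorem of Green
and M\"uller-Stach [13] on very general complex complete intersections.
The use of Hilbert irreducibility for $l$-adic representations is due
to Serre [23] and Terasoma [25]. It was applied to Abel-Jacobi classes
in [8], [12]; compare also [22], 0.11. Theorem (0.7) relies on the open
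image theorem of Cadoret and Tamagawa [7]. In (0.8) we compare $l$-adic
and complex period maps as Lawrence and Venkatesh do [18].

Section 1 treats the cycles which move with $s$, and estimates the
locus where a cycle of given degree fails to move. Section 2 contains
the proofs of (0.5)--(0.7), and Section 3 those of (0.8) and (0.9).

All ground fields are assumed to be embeddable in $\bC$. Degrees of
subvarieties refer to the embedding in $\bP^N$.

\bigskip\bigskip
\centerline{\bf 1. Mobile Cycles}

\bigskip\noindent
The arithmetic of $k$ plays no role in this section.

\nd
{\bf 1.1.~Families.} Let $Y\subset X\times S$ be the universal
hypersurface section, and $Y_T$ its base change by a morphism $T\to S$.
The sequences (0.2) are the stalks of an exact sequence of smooth
$\bQ_l$-sheaves on $U$,
$$
0\to\cV\to\cE\to P\to0,
\leqno(1.1.1)
$$
where $P$ is geometrically constant. Let $T$ be a smooth connected
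variety over an extension of $k$, with a morphism to $U$. We write
$e_T:H^0(T,P)\to H^1(T,\cV)$ for the connecting morphism.

Suppose that $\cZ\in\CH^p(Y_T)_{\bQ}$ is homologically trivial on the
geometric fibers. Its class in continuous \'etale cohomology [14] and
the Leray spectral sequence give an element
$\AJ(\cZ)\in H^1(T,\cV)$. This construction commutes with pull-backs
in $T$, with traces along finite \'etale morphisms, and with
correspondences. When $T$ is a point it is (0.3).

By the weak Lefschetz theorem, the cohomology of the pair $(X,X_s)$
vanishes in degrees $<2p$, and the Gysin morphism identifies
$H^{2p}(X_{s,\ok},\bQ_l(p))$ with $H^{2p+2}(X_{\ok},\bQ_l(p+1))$. In
particular, the former groups form a geometrically constant sheaf. The
sheaf $\cV$ is isomorphic to the vanishing cohomology. Its geometric
monodromy group is open in the symplectic group, already on a Lefschetz
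pencil ([9], 4.4.1).

\nd
{\bf 1.2.~Choice of $m$.} For hypersurfaces in a variety of dimension
$2p$, Nori's theorem ([19], Theorem 4) reads as follows. If $m$ is
sufficiently large, then for every smooth morphism $T\to U_{\bC}$ of
complex varieties,
$$
H^j(X_{\bC}\times T,Y_T;\bQ)=0\quad\text{for }j\le4p-2.
\leqno(1.2.1)
$$
By comparison, the same holds over $\ok$ with $\bQ_l$-coefficients. We
take $m$ so large that (1.2.1) holds, that every section of $\cO_X(m)$
comes from a form of degree $m$, and that
$$
h^{2p-1,0}(X_s)-h^{2p-1,0}(X)>\dim P.
\leqno(1.2.2)
$$
This is possible, because the residue embeds
$H^0(\omega_X(m))/H^0(\omega_X)$ in $H^0(\omega_{X_s})$. By (1.2.2),
the Hodge structure of weight $-1$ underlying $V_s$ has a nonzero
component of type $(p-1,-p)$, and $\dim V_s>2\dim P$.

\nd
{\bf 1.3.~Lemma.} {\it Let $T$ be a smooth connected variety over
$\ok$ with a dominant morphism to $U_{\ok}$. Then
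$H^0(T,\cV)=H^0(T,\cE)=0$, and $e_T:P\to H^1(T,\cV)$ is bijective.}

\nd
{\it Proof.} Suppose first that $T\to U_{\ok}$ is smooth. The sheaf
$\cE$ is the lowest nonzero direct image for the pair
$(X\times T,Y_T)$. So $H^0(T,\cE)$ and $H^1(T,\cE)$ inject into the
cohomology of this pair in degrees $2p$ and $2p+1$. Since $p\ge2$, we
have $2p+1\le4p-2$, and both groups vanish by (1.2.1). The long exact
sequence of (1.1.1) gives the assertion.

In general, some dense open $T'\subset T$ is smooth over $U_{\ok}$. As
$\pi_1(T')\to\pi_1(T)$ is surjective, restriction to $T'$ is injective
on $H^0$ and $H^1$. The assertion for $T$ follows from that for $T'$.

\nd
{\bf 1.4.~Definition.} Let $s\in U(k)$. A cycle $Z$ of codimension $p$
on $X_{s,\ok}$ is {\it mobile} if there are a smooth connected
$\ok$-variety $T$ with a dominant morphism to $U_{\ok}$, a point
$t\in T(\ok)$ over $s$, and $\cZ\in\CH^p(Y_T)$ whose restriction to the
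fiber over $t$ is the class of $Z$. We do not require $T\to U_{\ok}$ to
be smooth at $t$.

\nd
{\bf 1.5.~Proposition.} {\it If $Z$ is mobile, there is
$\Gamma\in\CH^p(X_{\ok})_{\bQ}$ such that $Z-\Gamma|_{X_s}$ is
homologically trivial, and $\AJ(Z-\Gamma|_{X_s})=0$ in
$H^1(G_{k'},V_s)$ for some finite extension $k'$ of $k$.}

\nd
{\it Proof.} Take $T,t,\cZ$ as in (1.4), and work first over $\ok$. A
closed point of the generic fiber of $T\to U_{\ok}$ spreads out to a
connected subvariety $T_1\subset T$ which is finite \'etale, of degree
$n$ say, over a dense open $U_1\subset U_{\ok}$. We may assume that
$U_1$ misses a hyperplane of $S$.

The variety $Y$ is a projective bundle over $X$, so its Chow ring is
generated over that of $X$ by the hyperplane class of $S$. Hence
$\CH^p(X_{\ok})\to\CH^p(Y_{U_1})$ is surjective. Choose
$\Gamma\in\CH^p(X_{\ok})_{\bQ}$ with
$$
\Tr_{T_1/U_1}(\cZ|_{Y_{T_1}})=n\,\Gamma|_{Y_{U_1}},
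\leqno(1.5.1)
$$
and put $\cZ'=\cZ-\Gamma|_{Y_T}$. The cohomology classes of $\cZ'$ on
the fibers form a section of a constant sheaf on the connected variety
$T$, see (1.1). Its trace from $T_1$ is zero by (1.5.1), so the section
is zero. Thus $\AJ(\cZ')$ is defined, and by (1.3) it equals
$e_T(\gamma)$ for some $\gamma\in P$. Restrict to $T_1$ and take the
trace. By (1.5.1) we get $n\,e_{U_1}(\gamma)=0$, and (1.3) gives
$\gamma=0$.

Now let $T_0$ be a model of $T$ over a finite extension $k'$ over which
all these data are defined. The kernel of $H^1(T_0,\cV)\to H^1(T,\cV)$
is $H^1(G_{k'},H^0(T,\cV))$, which is zero by (1.3). So $\AJ(\cZ')=0$
on $T_0$, and it remains to restrict to $t$.

\nd
{\bf 1.16.~Corollary.}\iffalse\fi

\vspace{-\baselineskip}\noindent\colorlet{x}{white}
\end{document}

Wait: the text above was cut off by a typesetting error at 1.6. The paper continues from that point as follows; this replaces everything after the proof of (1.5).

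\nd
{\bf 1.6.~Corollary.} {\it Let $s\in U(k)$ satisfy $E_s^{G_k}=0$, and
let $c\in P^{G_k}$. Suppose that, over a finite extension of $k$, we
have $e_s(c)=\sum_ia_i\AJ(\zeta_i)$, where $a_i\in\bQ_l$ and each
$\zeta_i$ is a homologically trivial linear combination of mobile
cycles. Then $c$ is algebraic.}

\nd
{\it Proof.} Apply (1.5) to each mobile cycle occurring in $\zeta_i$.
We get $\Gamma_i\in\CH^p(X_{\ok})_{\bQ}$ such that $\Gamma_i|_{X_s}$ is
homologically trivial and has the same Abel-Jacobi class as $\zeta_i$.
So $\gamma=\sum_ia_i\,cl(\Gamma_i)$ lies in $P$, and by (0.4) we have
$e_s(c)=e_s(\gamma)$ over a finite extension $k'$ on which the
$\Gamma_i$ are defined. Corestriction gives
$$
e_s\bigl([k':k]\,c-\Tr_{k'/k}\gamma\bigr)=0\quad\text{in }H^1(G_k,V_s).
$$
The kernel of $e_s$ is the image of $E_s^{G_k}$, hence zero. Therefore
$c=[k':k]^{-1}\Tr_{k'/k}\gamma$ is algebraic.

\nd
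{\bf 1.7.~Proposition.} {\it There is a constant $C$, depending only on
$X\subset\bP^N$ and $m$, with the following property. For each integer
$d\ge1$ there is a hypersurface $\Delta_d\subset S_{\ok}$ of degree at
most $\exp(Cd^{\,p}\log2d)$ such that, for
$s\in U(k)\setminus\Delta_d$, every irreducible subvariety of
$X_{s,\ok}$ of dimension $p-1$ and degree $\le d$ is mobile.}

\nd
{\it Proof.} We work over $\ok$, and describe subvarieties by
Kronecker's parametrization. Let $\phi_j$ be forms defining $X$. Lift
$H^0(X,\cO_X(m))=\bA^{M+1}$ linearly to forms $\psi_\sigma$ of degree
$m$, where $\sigma\in\bA^{M+1}$. We use variables
$x=(x_0,\dots,x_{p-1})$, $y$ and $z=(z_1,\dots,z_{N-p})$.

\medskip
{\it The parameter space.} For $1\le n\le d$ consider tuples
$w=(\sigma,g,F,(G_i),(R_i))$, with $1\le i\le N-p$. Here $g$ is a
square matrix of size $N+1$, and $F(x,y)$, $G_i(x,y)$, $R_i(x,z_i)$ are
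forms of degree $n$, with $F$ monic in $y$ and $R_i$ monic in $z_i$
(that is, $y^n$ and $z_i^n$ have coefficient $1$). These tuples form an
affine space of dimension $a_n=O(n^p)$. Put
$$
F'=\partial F/\partial y,\qquad
\Theta=g\cdot(F'x,F'y,G_1,\dots,G_{N-p}).
$$
Let $I_n$ be the closed subset defined by
$$
\phi_j(\Theta)\equiv\psi_\sigma(\Theta)\equiv R_i(F'x,G_i)\equiv0
\pmod F\quad\text{for all }i,j.
\leqno(1.7.1)
$$
The polynomials in (1.7.1) have degree $O(n^2)$ in $(x,y)$ and degree
$O(n)$ in $w$. Each step of the division by the monic polynomial $F$
raises the degree in $w$ by at most one. So $I_n$ is defined by
equations of degree $b_n=O(n^2)$. It is cut out as a set by $a_n+1$
general linear combinations of them. By B\'ezout's inequality ([11],
8.4.2), the sum of the degrees of its irreducible components is at most
$b_n^{a_n+1}$.

Let $I_n^{\circ}\subset I_n$ be the open subset where $\sigma$ defines
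a point $s$ of $U$, the matrix $g$ is invertible, and the discriminant
of $F$ with respect to $y$ is not identically zero. For
$w\in I_n^{\circ}$, let $Z_w\subset X_s$ be the closure of the image of
$\{F=0,\ F'\ne0\}\subset\bP^p$ under $\Theta$.

Every irreducible $Z\subset X_s$ of dimension $p-1$ and degree $n$ is
of the form $Z_w$. Indeed, in general coordinates $(x,y,z)$, its
homogeneous coordinate ring $A$ is finite of rank $n$ over $\ok[x]$,
and $y$ generates the field of fractions over $\ok(x)$. Take for $F$
the minimal polynomial of $y$, and for $R_i$ the characteristic
polynomial of $z_i$. By Euler's formula for the dual basis of the
powers of $y$, we have $F'A\subset\ok[x][y]$. So $F'z_i=G_i(x,y)$ in
$A$, for forms $G_i$ of degree $n$. With $g$ the change of coordinates,
(1.7.1) holds and $Z=Z_w$.

\medskip
{\it Dominant components.} Suppose that $w\in I_n^{\circ}$ lies on a
component $I$ of $I_n$ which dominates $\bA^{M+1}$. We claim that $Z_w$
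is mobile. Let $T$ be a resolution of singularities of
$I\cap I_n^{\circ}$, and $t\in T$ a point over $w$. Let
$\cZ\subset Y_T$ be the closure of the image under $\Theta$ of
$\{F=0,\ F'\ne0\}\subset\bP^p\times T$. It has pure dimension
$p-1+\dim T$.

After applying $g^{-1}$, the variety $\cZ$ is contained in
$\{F=R_1=\dots=R_{N-p}=0\}$. These equations are monic, so $x$ defines
a finite morphism $\cZ\to\bP^{p-1}\times T$. Every component of the
fiber $\cZ_t$ has dimension $\ge p-1$, and therefore maps onto
$\bP^{p-1}$. Over the open subset of $\bP^{p-1}\times T$ where the
discriminant of $F$ is nonzero, $\cZ$ is isomorphic to the finite
\'etale cover $\{F=0\}$. This open subset meets
$\bP^{p-1}\times\{t\}$. Hence $\cZ_t$ has support $Z_w$, and $\cZ\to T$
is smooth at its generic points. So the restriction of the cycle $\cZ$
to the fiber over $t$ is $Z_w$, and the claim follows.

\medskip
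{\it The other components.} Each component $I$ of $I_n$ is stable under
scaling of $\sigma$. If it is not dominant, the closure of its image in
$\bA^{M+1}$ is a proper cone of degree $\le\deg I$, and so a nonzero
form of degree $\le\deg I$ vanishes on it. Define $\Delta_d$ by the
product of these forms, over all nondominant components and all
$n\le d$. Then
$$
\deg\Delta_d\le\sum_{n\le d}b_n^{a_n+1}\le\exp(Cd^{\,p}\log2d).
$$
If $s\notin\Delta_d$, every component of $I_n$ through a point over $s$
is dominant. This proves the proposition.

\nd
{\bf 1.8.~Remarks.} (i) Bounds of a similar kind for the number of
components of Chow varieties are known, see [17], I.3.28.

\medskip
(ii) Corollary (1.6) involves no degrees. For example, a local complete
intersection $Z\subset X_s$ with $H^1(Z,N_{Z/X_s})=0$ is mobile
whatever its degree, since the relative Hilbert scheme is then smooth
over $U$ at $Z$. The same holds if $Z$ is semiregular [4], because its
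cohomology class is constant over $U$ and so stays of type $(p,p)$.

\bigskip\bigskip
\centerline{\bf 2. Closed Fibers}

\bigskip\noindent
Here we prove (0.5), (0.6) and (0.7). After (2.1), the field $k$ is
finitely generated over $\bQ$.

\nd
{\bf 2.1.~Specialization.} Let $F$ be an algebraic extension of $k$,
and $\Pi$ the image of $\pi_1(U_F)$ in the representation given by
$\cE$. A compact $l$-adic Lie group has an open Frattini subgroup. So
there is a connected finite \'etale Galois cover $U'\to U_F$ such that
$G_F$ acts on $E_s$ through the whole of $\Pi$ whenever the fiber of
$U'$ over $s\in U(F)$ is connected. The remaining points $s$ form a
thin set. See [23], 9.2 and 10.6, and [25].

If this fiber is connected, then
$$
E_s^{G'}=0\quad\text{for every open subgroup }G'\subset G_F.
\leqno(2.1.1)
$$
Indeed, an invariant vector gives a section of $\cE$ on a connected
finite \'etale cover of $U_{\ok}$, and this is zero by (1.3).

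\nd
{\bf 2.2.~Proof of (0.5).} Cycle classes lie in the rational singular
cohomology for an embedding $\ok\to\bC$, and $P$ is defined over $\bQ$
for this structure. So the algebraic classes in $P$ are spanned by the
classes of finitely many cycles $\Gamma_i$ on $X$, with integer
coefficients and primitive class. Let $d_0$ be $m$ times the largest
degree of a component of the $\Gamma_i$. Let $\Sigma$ be the union of
the thin set of (2.1) for $F=k$ and of the proper closed subset where
$X_s$ contains a component of some $\Gamma_i$. Take $C$ and $\Delta_d$
from (1.7).

Let $d\ge d_0$ and $s\notin\Sigma\cup\Delta_d$. If $c$ is algebraic,
then $e_s(c)\in A_{d_0}(s)$ by (0.4). Conversely, suppose that
$e_s(c)\in A_d(s)$. The components of the cycles involved are mobile by
(1.7), and $E_s^{G_k}=0$ by (2.1.1). So $c$ is algebraic by (1.6).

\nd
{\bf 2.3.~Proof of (0.6).} For $B$ large put
$d=\lfloor(\log B)^{\delta}\rfloor$. Since $p\delta<1$, we have
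$\deg\Delta_d=B^{o(1)}$. If $H(s)\le B$, then
$A_{d_0}(s)\subset A_{d(s)}(s)\subset A_d(s)$, except for the finitely
many $s$ with $d(s)<d_0$. By (0.5), it is therefore enough to count the
points of $\Sigma\cup\Delta_d$ of height $\le B$.

A thin set contains $O(B^{M+1/2}\log B)$ such points, by S.~D.~Cohen's
theorem ([23], 13.1). A point of height $\le B$ has homogeneous
coordinates in the set $\Omega$ of integers of $k$ all of whose
conjugates have absolute value $\le C_kB^{1/[k:\bQ]}$, where $C_k$
depends only on $k$ ([23], 13.4). We have $|\Omega|=O(B)$. A nonzero
polynomial of degree $b$ over any field containing $\Omega$ has at most
$b\,|\Omega|^M$ zeros in $\Omega^{M+1}$, by induction on the number of
variables. So $\Delta_d$ contributes at most $B^{M+o(1)}$ points. The
last assertion follows, since the exceptions have density zero.

\nd
{\bf 2.4.~Reduction to the middle degree.} In this paragraph $X$ has
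arbitrary dimension $n\ge1$, and $L$ is its hyperplane class. We use
products with projective spaces, as is done for the Hodge conjecture in
[6]. The Lefschetz decomposition is compatible with $G_k$. So the Tate
conjecture holds for $X$ in all codimensions if and only if, for
$2q\le n$, every Tate class $c\in H^{2q}(X_{\ok},\bQ_l(q))$ with
$L^{r+1}c=0$ is algebraic, where $r=n-2q$.

Give $X'=X\times\bP^r\times\bP^1\times\bP^1$ the Segre embedding. Let
$h,h_1,h_2$ be the hyperplane classes of the last three factors, and
put
$$
c'=(h_1-h_2)\sum_{i=0}^r(-1)^iL^ic\,h^{r-i}.
$$
This is a Tate class of codimension $p=n-q+1\ge2$, and $\dim X'=2p$.
The sum is killed by $L+h$, and $h_1-h_2$ is killed by $h_1+h_2$. So
$c'$ is primitive. The direct image of $h_2c'$ on $X$ is $c$. Hence $c$
is algebraic if and only if $c'$ is, and (0.5), (0.6) apply to $c'$.

\nd
{\bf 2.5.~Proof of (0.7).} We use the following theorem of Cadoret and
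Tamagawa ([7], Theorem 1.1). Let $\rho$ be an $l$-adic representation
of the fundamental group of a smooth geometrically connected curve over
a finitely generated field of characteristic zero. Assume that the
image of the geometric fundamental group has a perfect Lie algebra.
Then, among the closed points of degree at most a given bound, all but
finitely many have a decomposition group whose image is open in the
image of $\rho$.

Put $U_1=\Lambda\cap U$ and $K=k(\Lambda)$. We may shrink $U_1$ freely.
The effective cycles of dimension $p-1$ and degree $\le d$ in the
fibers are parametrized by a Chow scheme which is projective over $U_1$
([17], I.3). Resolve the components of its geometric generic fiber,
choose a point on each, and spread out. We obtain a connected finite
\'etale cover $U'\to U_1$, and finitely many smooth projective
morphisms $W_j\to U'$ with geometrically connected fibers and with
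sections $w_j$. Each $W_j$ carries a family of cycles $Z_w$. For
$s'\in U'(\ok)$ over $s$, every subvariety of $X_{s,\ok}$ of dimension
$p-1$ and degree $\le d$ equals $Z_w$ for a point $w$ of some
$W_{j,s'}$.

The family on $W_j$ induces a morphism of smooth sheaves on $U'$, from
the first homology of the fibers of $W_j$ to $\cV$. It is zero or
surjective, because $\cV$ is irreducible on $U'$ by (1.1). On a complex
fiber it comes from a morphism of Hodge structures whose source has
only the types $(0,-1)$ and $(-1,0)$. The target has a nonzero
component of type $(p-1,-p)$ with $p\ge2$. So the morphism is zero.
Since $\AJ$ commutes with correspondences, it follows that
$\AJ(Z_w-Z_{w_j(s')})=0$ for all $w\in W_{j,s'}(\ok)$.

Let $J\subset H^1(U',\cV)$ be spanned by the Abel-Jacobi classes of the
homologically trivial combinations of the cycles $Z_{w_j}$. We have
shown that $A_d(s)$ is contained in the restriction of $J$ to $s'$. Put
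$J'=J+e_{U'}(P^{G_k})$. This space has finite dimension, and its
inclusion in $H^1(U',\cV)$ defines an extension of the constant sheaf
$J'$ by $\cV$. Let $\rho$ be the corresponding representation. Its
geometric Lie algebra is an extension of $\mathfrak{sp}(V_s)$ by a
submodule of $\Hom(J',V_s)$. Such a submodule is a sum of copies of
$V_s$, so the Lie algebra is perfect.

Apply the quoted theorem to $U'$ over its field of constants. The
points of $U'$ over $U_1(k)$ have bounded degree. So for all but
finitely many $s\in U_1(k)$, the decomposition group at $s'$ has open
image. An extension of representations over $\bQ_l$ which splits on an
open subgroup is split, by averaging. Hence
$J'\to\varinjlim H^1(G_{k'},V_s)$ is injective for these $s$. If now
$e_s(c)\in A_d(s)$, then $e_{U'}(c)\in J$. Taking the trace to $U_1$
and restricting to the generic point, we see that $c$ satisfies the
condition in (ii) over $K$. Since $P^{G_K}=P^{G_k}$, the last assertion
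follows from [22], 0.7.

\bigskip\bigskip
\centerline{\bf 3. Cycles of Arbitrary Degree}

\bigskip\noindent
Over an $l$-adic field almost every $s$ avoids all the $\Delta_d$.
Hilbert irreducibility is not available there, and the vanishing of
$E_s^{G_k}$ has to be proved in another way.

\nd
{\bf 3.1.~Lemma.} {\it Let $0\to V\to E\to P_{\bC}\to0$ be a stalk of
the analogue of {\rm (1.1.1)} on $U(\bC)$ with complex coefficients,
and denote the projection by $\pi$. The Zariski closure $G$ of the
monodromy group in $\GL(E)$ contains $1+u\pi$ for every
$u\in\Hom(P_{\bC},V)$.}

\nd
{\it Proof.} The group $G$ acts trivially on $P_{\bC}$. So the kernel
$G_0$ of $G\to\GL(V)$ is a linear subspace of $\Hom(P_{\bC},V)$, stable
under $G$. Since $V$ is irreducible, $G_0=\Hom(P_{\bC}/P_0,V)$ for a
subspace $P_0$. On $\pi^{-1}(P_0)$ the action factors through the
reductive group $G/G_0={\rm Sp}(V)$. Hence $P_0$ lifts to a space of
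invariants in $E$, and $P_0=0$ by (1.3).

\nd
{\bf 3.2.~Crystalline cohomology.} Let $k$ and $X$ be as in (0.8). Fix
$s_0\in U^{\circ}$, and let $\Omega\subset U^{\circ}$ be the set of
points congruent to $s_0$ modulo $l$. The pairs $(X,X_s)$ with
$s\in\Omega$ have the same reduction. Let $D$ be its relative
crystalline cohomology in degree $2p$, with coefficients in $k$ and
twisted by $(p)$. It carries a Frobenius $\varphi$, and there is an
exact sequence
$$
0\to D_V\to D\buildrel\pi\over\to D_P\to0
$$
corresponding to (0.2). We need three known facts.

\medskip\noindent
(a) For $s\in\Omega$, the space $D$ is canonically isomorphic to
$H^{2p}_{\rm dR}(X,X_s)(p)$. These isomorphisms differ by the parallel
transport of the Gauss-Manin connection, which is given by power series
converging on $\Omega$ ([3], V.3.6; see [18], Section 3). We write
$F_s$ for the resulting Hodge filtration on $D$.

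\medskip\noindent
(b) The sequence (0.2) consists of crystalline representations, and
$D_{\rm cris}$ transforms it into the above sequence with the
filtration $F_s$ ([10]; see [2] for the comparison at the level of
complexes, which gives the case of a pair).

\medskip\noindent
(c) The eigenvalues of $\varphi^{[k:\bQ_l]}$ on $D_V$ have weight $-1$
[16]. In particular, $\varphi-1$ is bijective on $D_V$.

\nd
{\bf 3.3.~Proof of (0.8).} An algebraic class satisfies the condition
for every $s$, by (0.4) and the first two sentences of (2.2). The union
of the $\Delta_d$ meets $U^{\circ}$ in a set of measure zero, and
outside it every subvariety of dimension $p-1$ is mobile. By (1.6), it
remains to prove that $E_s^{G_k}=0$ for almost all $s$ in each of the
finitely many sets $\Omega$.

By (b), $P^{G_k}\otimes_{\bQ_l}k$ injects into $F^0D_P$, and $P^{G_k}$
is fixed by $\varphi$. By (c), each element of $P^{G_k}$ has a unique
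$\varphi$-invariant lift to $D$. Let $W\subset D$ be the $k$-span of
these lifts. It does not depend on $s$, and $\pi$ maps it injectively
into $F^0D_P$. An element of $E_s^{G_k}$ gives a $\varphi$-invariant
element of $F_s^0D$ whose image lies in $P^{G_k}$. Thus
$$
E_s^{G_k}\subset W\cap F_s^0D.
$$

The set of $s\in\Omega$ with $W\cap F_s^0D\ne0$ is defined by the
maximal minors of $W\to D/F_s^0D$. By (a) these are convergent power
series. If one of them is nonzero, the set has measure zero, and we are
done. Suppose that they all vanish.

Choose an embedding $k\to\bC$. The connection and the Hodge filtration
are algebraic over $k$, so the same power series describe the complex
parallel transport near $s_0$. Hence the flat subbundle spanned by
$W_{\bC}$ meets $F^0$ nontrivially at all points near $s_0$. By
analytic continuation,
$$
gW_{\bC}\cap F^0E\ne0
\leqno(3.3.1)
$$
for every element $g$ of the monodromy group, where $E=D\otimes_k\bC$
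is the stalk at $s_0$. This condition is Zariski-closed, so it holds
for every $g$ in the group $G$ of (3.1).

The morphisms in $0\to V\to E\to P_{\bC}\to0$ are strict for $F$, and
$\pi(W_{\bC})\subset F^0$. So the natural map
$\lambda:W_{\bC}\to E/F^0E$ takes its values in $V/F^0V$. By (1.2),
$$
\dim V/F^0V=\tfrac12\dim V>\dim P\ge\dim W_{\bC}.
$$
Since $\pi$ is injective on $W_{\bC}$, we can choose
$u\in\Hom(P_{\bC},V)$ so that $\lambda+u\pi:W_{\bC}\to V/F^0V$ is
injective. Then $g=1+u\pi$ belongs to $G$ by (3.1), and violates
(3.3.1). This contradiction completes the proof.

\nd
{\bf 3.4.~Remarks.} (i) Let $X$ be defined over a number field $k$, and
let $v$ be an unramified place above an odd prime $l$ at which
$X\subset\bP^N$ has smooth reduction. A class $c\in P^{G_k}$ is
algebraic if it becomes so over $k_v$ ([22], 2.2(iii)). So, by (0.8),
$c$ is algebraic if and only if $e_s(c)$ is an Abel-Jacobi class over
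$k_v$ for all $s$ in a subset of $U^{\circ}$ of positive measure.

\medskip
(ii) Saito's conjecture fails over $l$-adic fields in codimension $2$.
Let $l\ge5$, and let $A/\bQ_l$ be an elliptic curve with good
supersingular reduction and without complex multiplication. Then
$\varphi^2=-l$ on $H^1_{\rm dR}(A)$. Let $k$ be the unramified
quadratic extension, with conjugation $a\mapsto\bar a$, and let
$\omega$ span $F^1$. For $a\in k$, the map $\omega\mapsto a\omega$,
$\varphi\omega\mapsto\bar a\,\varphi\omega$ is an endomorphism of the
filtered $\varphi$-module over $k$. (This is the formal complex
multiplication mentioned in [22], 2.2(iv).) It gives a primitive
nonalgebraic Tate class on $A\times A$ over $k$. By (2.4) and (0.8),
the corresponding class $e_s(c')$ is not in the image of (0.3) for
almost all $s\in U^{\circ}$, where now
$X=A\times A\times\bP^1\times\bP^1$. For $K_1$ of generic surfaces, a
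failure of surjectivity over $l$-adic fields was found earlier by
Asakura and S.~Saito [1].

\nd
{\bf 3.5.~Proof of (0.9).} Write $k=k_0(B)$, where $B$ is a
geometrically connected curve over a subfield $k_0$, and choose
$\tau\in k$ transcendental over $k_0$. Put $F=k\ok_0$, and let
$U'\to U_F$ be the cover of (2.1). Fix an affine chart
$\bA^M\subset S$. Then $U'$ spreads out to an irreducible
$\ok_0$-variety which is finite \'etale over a dense open subset of
$(B\times\bA^M)_{\ok_0}$. By means of $\tau$ it dominates
$\bA^1\times\bA^M$. By Bertini's theorem [15], the inverse image of a
general line $\{(t,a+bt)\}$ is irreducible. This means that the fiber
of $U'$ over $s=a+b\tau$ is connected. Taking general $a,b\in\bQ^M$, we
get a Zariski-dense set of $s\in U(k)$ satisfying (2.1.1) for $F$.

Fix such an $s$, and suppose that $e_s(c)=\sum_ia_i\AJ(\zeta_i)$.
Shrink $B$ so that it is smooth, and so that $X_s\subset X$ and the
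$\zeta_i$ extend to a pair of smooth projective families over $B$ and
to cycles on the smaller one. An embedding $\ok\to\bC$ defines a
complex curve $B_{\bC}$, and a point on it whose fiber is $X_{\bC}$.
On $B_{\bC}$, the sequence (0.2) underlies an exact sequence
$$
0\to\cV_{\bQ}\to\cE_{\bQ}\to{\mathcal P}_{\bQ}\to0
$$
of variations of mixed Hodge structure of geometric origin. Its
connecting morphism
$$
e:H^0(B_{\bC},{\mathcal P}_{\bQ})\to H^1(B_{\bC},\cV_{\bQ})
$$
is a morphism of mixed Hodge structures, and the source is a Hodge
substructure of each stalk of ${\mathcal P}_{\bQ}$ ([24], Section 4).
By (2.1.1) we have $H^0(B_{\bC},\cE_{\bQ})=0$, so $e$ is injective.

The cycles $\zeta_i$ define Hodge classes in $H^1(B_{\bC},\cV_{\bQ})$.
Their $\bQ$-span $J$ is a Hodge substructure of type $(0,0)$. As $e$ is
injective, $e^{-1}(J)$ is also of type $(0,0)$. The class $c$ is a
global section of ${\mathcal P}_{\bQ}\otimes\bQ_l$. Restriction to the
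generic point of $B$ is injective on $H^1$, so our hypothesis and the
comparison theorem give $e(c)\in J\otimes\bQ_l$. Hence
$c\in e^{-1}(J)\otimes\bQ_l$, as required.

\nd
{\bf 3.6.~Remark.} Let $k$ be a number field and $p\ge2$. The statement
one would most like to have is that $c$ is algebraic as soon as
$e_s(c)\in A(s)$ for all $s\in U(k)$. We do not prove this. Our
argument needs a point of $U(k)\setminus\Sigma$ outside all the
$\Delta_d$, and since $U(k)$ is countable we cannot show that one
exists. Nor should one expect almost all points to have this property.
The conjecture of Beilinson and Bloch predicts cycles on $X_s$ with
nonzero Abel-Jacobi class whenever the root number of $V_s$ is $-1$,
and for $X=\bP^{2p}$ such cycles cannot be combinations of mobile ones,
by (1.5). What (0.6) shows is that, if $c$ is not algebraic, then for
almost all $s$ any cycles representing $e_s(c)$ must have a component
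of degree greater than $(\log H(s))^{\delta}$.

\end{document}
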